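\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbJ}{\mathbb J}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\amin}{\bar a_{\min}}

\title{Sparsity of Bayesian Posterior Densities:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Bayesian recovery of a diffusion coefficient which depends
affinely on countably many uniformly distributed parameters. Schwab and Stuart
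showed that, when the fluctuations of the coefficient are $\sigma$-summable
with $0<\sigma<1$, so are the Legendre and Taylor coefficients of the posterior
density. Its best $N$-term approximations then converge with rate
$1/\sigma-1/2$ in mean square and with rate $1/\sigma-1$ uniformly.

We give a short, self-contained proof of this theorem, with the same hypotheses
and the same rates. The Neumann series of the forward problem is multiplied out
with finitely many leading parameters kept together as one term. The estimate
which results is a geometric series with a polynomial factor, and it controls
both coefficient sequences at once. Neither analytic continuation nor the
summability theorem for multinomial sequences is needed.
\end{abstract}

\section{Introduction}\label{sec:i}

In the Bayesian approach to an inverse problem \cite{Stuart}, predictions are
integrals against a posterior measure. If the unknown is a function, the density
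of this measure with respect to the prior depends on infinitely many variables,
and it is natural to ask whether a few polynomial terms can nevertheless
represent it accurately. For a model elliptic problem, Schwab and Stuart
\cite[Theorem 5.9]{SS} answered this question: the generalized polynomial chaos
(gpc) coefficients of the density are as summable as the fluctuations in the
prior. This is the basis of deterministic quadrature methods which can converge
faster than Monte Carlo sampling \cite{SchS13,SchS14}.

The proof in \cite{SS} follows the method which Cohen, DeVore and Schwab
\cite{CDS1,CDS2} developed for the forward problem. Each gpc coefficient is
estimated by a contour integral, on a complex domain adapted to its multiindex,
and the estimates are summed by means of Stirling's formula and a theorem on
multinomial sequences. The method has since been streamlined and extended to
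general holomorphic maps \cite{CCS,CD,ABW}. In that form it is the shortest
earlier route to the theorem that we know, and it remains in current use
\cite{HWZ}. Bachmayr, Cohen and Migliorati \cite{BCM} gave a real-variable
treatment of the forward solution, based on energy estimates.

In this paper we estimate whole polynomials instead of single coefficients.
We give each polynomial a \emph{cost}: the $\sigma$-th power of its size, times
the number of coefficients which its degrees allow. The cost is
submultiplicative, so sums of polynomials of finite total cost can be multiplied
and exponentiated. It therefore suffices to exhibit the forward solution as such
a sum, and the Neumann series does this.

Several ingredients are borrowed. The separation of finitely many leading
parameters from a small tail comes from \cite{CDS1,CDS2}. The Neumann series is
classical; the closest use of it is by Bachmayr and Cohen \cite[Section 3]{BC},
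who combine it with a count of monomials when there are finitely many
parameters. Applying a power series in an algebra with a $\sigma$-homogeneous
norm is an idea of \.Zelazko \cite{Zel}; see \cite{BDD} for weighted versions.
The passage from summability to rates is Stechkin's lemma \cite{DeV}. Our
contribution is the cost, together with the grouped expansion in
Lemma \ref{l:fwd}. No result of these papers is assumed.

Section \ref{sec:e} describes the inverse problem and the hypotheses. In Section
\ref{sec:d} we decompose the forward solution and the posterior density into
polynomials. Section \ref{sec:a} derives the coefficient bounds and ends with
the main result, Theorem \ref{t:main}. Section \ref{sec:x} records the
consequence for posterior expectations, and Section \ref{sec:c} compares the
argument with the earlier ones.

\section{The Elliptic Inverse Problem}\label{sec:e}

\subsection{Prior and Structural Assumptions}

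Let $D\subset\bbR^d$ be a bounded Lipschitz domain, and let $\bbJ$ be $\bbN$ or
a finite initial segment of it. The index $j$ always runs in $\bbJ$. The prior is
the measure $\mu_0=\bigotimes_j dy_j/2$ on $U=[-1,1]^{\bbJ}$, and the unknown
coefficient is
\[
u(y)=\bar a+\sum_j y_j\psi_j,\qquad y\in U,
\]
with real-valued $\bar a,\psi_j\in L^\infty(D)$. We work throughout under

\begin{ass}\label{ass}
We have $\amin:=\operatorname{ess\,inf}_D\bar a>0$, and for some $\kappa>0$ and
$0<\sigma<1$ the numbers $b_j=\|\psi_j\|_{L^\infty(D)}/\amin$ satisfy
\[
{\rm (i)}\quad \sum_j b_j\le q:=\frac{\kappa}{1+\kappa}<1,
\qquad\qquad
{\rm (ii)}\quad \sum_j b_j^\sigma<\infty .
\]
\end{ass}

These are Assumptions 3.2 and 5.3 of \cite{SS}. The remaining hypothesis there,
uniform ellipticity, follows from (i).

\subsection{Forward Problem}

Let $V=H^1_0(D)$ with norm $\|\nabla v\|_{L^2(D)}$, and fix $f\in V^*$. For
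$a\in L^\infty(D)$ the operator $A(a):V\to V^*$,
$A(a)v=-\nabla\cdot(a\nabla v)$, has norm at most $\|a\|_{L^\infty(D)}$. The
forward solution $p(y)\in V$ is defined by $A(u(y))p(y)=f$.

By the Lax--Milgram lemma, $\|A(\bar a)^{-1}\|\le1/\amin$. Set
$p_0=A(\bar a)^{-1}f$ and $B_j=-A(\bar a)^{-1}A(\psi_j)$, so that
$\|B_j\|_{\mathcal L(V)}\le b_j$. The forward problem becomes
$(I-\sum_jy_jB_j)p(y)=p_0$, and by (i) its unique solution is
\begin{equation}\label{eq:neumann}
p(y)=\sum_{n\ge0}\Bigl(\sum_j y_jB_j\Bigr)^n p_0,\qquad y\in U.
\end{equation}

\subsection{Posterior Density}

The data are $\delta=\cO p(y)+\eta\in\bbR^K$. Here $\cO:V\to\bbR^K$ is bounded
and linear, and the noise $\eta$ is independent of $y$ and has law
$\mathcal N(0,\Gamma)$, with $\Gamma$ positive definite. By Bayes' rule the
posterior is $\mu^\delta(dy)=Z^{-1}\Theta(y)\mu_0(dy)$, where
\begin{equation}\label{eq:Theta}
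\Theta(y)=e^{-\Phi(y)},\qquad
\Phi(y)=\tfrac12\bigl|\Gamma^{-1/2}(\delta-\cO p(y))\bigr|^2,\qquad
Z=\int_U\Theta\,d\mu_0 .
\end{equation}
Our object is the function $\Theta$, and only the formula \eqref{eq:Theta} is
used below.

\section{Decomposition into Polynomials}\label{sec:d}

\subsection{The Cost of a Polynomial}

Let $\cF$ be the set of finitely supported multiindices $\nu\in\bbN_0^{\bbJ}$.
A polynomial is a finite sum $g(y)=\sum_\nu g_\nu y^\nu$ with coefficients in a
Banach space $S$. Write $\deg_j g$ for its degree in $y_j$, with $\deg_j0=0$.
We define its size, its box and its cost by
\[
|g|_1=\sum_\nu\|g_\nu\|_S,\qquad
R(g)=\{\nu\in\cF:\nu_j\le\deg_jg\ \text{for all }j\},\qquad
c(g)=\#R(g)\,|g|_1^\sigma .
\]
Note that $\#R(g)=\prod_j(1+\deg_jg)$, and that $|g|_1$ bounds both the
coefficients of $g$ and its values on $U$.

By a product we mean any bilinear map with $\|vw\|\le\|v\|\|w\|$, for instance
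the action of an operator on a vector. Since $|gh|_1\le|g|_1|h|_1$ and
$1+k+l\le(1+k)(1+l)$ for $k,l\ge0$,
\begin{equation}\label{eq:mult}
c(gh)\le c(g)\,c(h).
\end{equation}

\begin{definition}
A \emph{decomposition} of $F:U\to S$ is a representation $F=\sum_ig_i$ on $U$ by
countably many polynomials whose total cost $\sum_ic(g_i)$ is finite.
\end{definition}

We shall use the elementary inequality
\begin{equation}\label{eq:sub}
\Bigl(\sum_it_i\Bigr)^\sigma\le\sum_it_i^\sigma,\qquad t_i\ge0 .
\end{equation}
It shows that finite total cost implies $\sum_i|g_i|_1<\infty$. A decomposition
therefore converges absolutely and uniformly on $U$, and may be rearranged,
multiplied out and integrated term by term.

\begin{lemma}\label{l:alg}
Let $F$ and $G$ have decompositions of cost at most $s$ and $t$. Then $F+G$ and
$FG$, when defined, have decompositions of cost at most $s+t$ and $st$. If $F$
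is real-valued, then $e^F$ has a decomposition of cost at most
\[
E(s):=\sum_{k\ge0}\frac{s^k}{(k!)^\sigma}<\infty .
\]
\end{lemma}

\begin{proof}
For the sum, join the two families. For the product, multiply out and use
\eqref{eq:mult}. It follows that $F^k/k!$ has a decomposition of cost at most
$s^k/(k!)^\sigma$, and we join these families over $k\ge0$. The series $E(s)$
converges by the ratio test.
\end{proof}

\subsection{Decomposition of the Forward Solution}

As $q^\sigma<1$, condition (ii) allows us to fix $J\in\bbN$ such that
\begin{equation}\label{eq:J}
\lambda:=q^\sigma+2\sum_{j>J}b_j^\sigma<1 .
\end{equation}

\begin{lemma}\label{l:fwd}
The solution $p:U\to V$ has a decomposition of cost at most
\[
C_p:=\|p_0\|_V^\sigma\sum_{n\ge0}(n+1)^J\lambda^n<\infty .
\]
\end{lemma}

\begin{proof}
To the letters of the alphabet $W=\{0\}\cup\{j:j>J\}$ attach the operator-valued
polynomials
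\[
h_0=\sum_{j\le J}y_jB_j,\qquad h_j=y_jB_j\quad(j>J).
\]
Thus $|h_0|_1\le q$ and $|h_j|_1\le b_j$. Multiplying out the powers in
\eqref{eq:neumann} gives a sum over words,
\[
p=\sum_{n\ge0}\ \sum_{w\in W^n}g_w,\qquad g_w=h_{w_1}\cdots h_{w_n}p_0 .
\]
Let $w\in W^n$. For $j\le J$ we have $1+\deg_jg_w\le n+1$. If a letter $j>J$
occurs $k$ times in $w$, then $1+\deg_jg_w\le1+k\le2^k$. Hence, with
$\beta_0=q^\sigma$ and $\beta_j=2b_j^\sigma$ for $j>J$,
\[
c(g_w)\le\|p_0\|_V^\sigma\,(n+1)^J\,\beta_{w_1}\cdots\beta_{w_n}.
\]
By \eqref{eq:J}, $\sum_{w\in W^n}\beta_{w_1}\cdots\beta_{w_n}=\lambda^n$.
Summing over $n$ finishes the proof.
\end{proof}

\begin{remark}
With a separate letter for every parameter, the ratio of the series would be
$2\sum_jb_j^\sigma$, which may be arbitrarily large. Keeping the leading
parameters together adds their sizes \emph{before} the power $\sigma$ is taken.
The price is the factor $(n+1)^J$, which does not affect convergence. This is
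why no smallness condition beyond (i) is required.
\end{remark}

\subsection{Decomposition of the Posterior Density}

\begin{proposition}\label{p:Theta}
The density $\Theta$ has a decomposition of cost at most $C_\Theta:=E(Ks^2)$,
where $s=|\Gamma^{-1/2}\delta|^\sigma+\|\Gamma^{-1/2}\cO\|^\sigma C_p$.
\end{proposition}

\begin{proof}
Each of the $K$ components of $\Gamma^{-1/2}(\delta-\cO p)$ is a constant plus a
bounded linear functional of $p$. By Lemmas \ref{l:alg} and \ref{l:fwd} it has a
decomposition of cost at most $s$. Lemma \ref{l:alg} then gives cost at most
$Ks^2$ for $-\Phi$, and at most $E(Ks^2)$ for $e^{-\Phi}$.
\end{proof}

\section{Legendre and Taylor Approximations of the Posterior}\label{sec:a}

\subsection{Sparsity of the gpc Coefficients}

Let $L_k$ be the Legendre polynomial of degree $k$, normalized in
$L^2([-1,1],dt/2)$. The products $L_\nu(y)=\prod_jL_{\nu_j}(y_j)$, $\nu\in\cF$,
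are an orthonormal basis of $L^2(U,\mu_0)$. The Legendre and Taylor coefficients
of a function $F$ on $U$ are
\[
\theta_\nu(F)=\int_UFL_\nu\,d\mu_0,\qquad
\tau_\nu(F)=\frac1{\nu!}\,\partial_y^\nu F(0).
\]

\begin{lemma}\label{l:coef}
Let $F=\sum_ig_i$ be a decomposition of cost at most $C$. Then
\[
\sum_{\nu\in\cF}\|\theta_\nu(F)\|_S^\sigma\le C,\qquad
\sum_{\nu\in\cF}\|\tau_\nu(F)\|_S^\sigma\le C,
\]
and $F(y)=\sum_\nu\tau_\nu(F)y^\nu$, absolutely and uniformly on $U$.
\end{lemma}

\begin{proof}
For a polynomial $g$, both $\tau_\nu(g)$ and $\theta_\nu(g)$ vanish when
$\nu\notin R(g)$, the latter because $L_k$ is orthogonal to polynomials of lower
degree. Both have norm at most $|g|_1$, the latter because
$\int_U|L_\nu|\,d\mu_0\le1$. Therefore $\sum_i\|\tau_\nu(g_i)\|_S$ and
$\sum_i\|\theta_\nu(g_i)\|_S$ are at most
\[
M_\nu:=\sum_{i:\ \nu\in R(g_i)}|g_i|_1 .
\]
By \eqref{eq:sub},
\begin{equation}\label{eq:M}
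\sum_\nu M_\nu^\sigma\le\sum_\nu\ \sum_{i:\ \nu\in R(g_i)}|g_i|_1^\sigma
=\sum_ic(g_i)\le C .
\end{equation}
Termwise integration gives $\theta_\nu(F)=\sum_i\theta_\nu(g_i)$, and the first
bound follows. Next, \eqref{eq:M} implies $\sum_\nu M_\nu<\infty$, so we may
exchange the sums to obtain
\[
F(y)=\sum_\nu\Bigl(\sum_i\tau_\nu(g_i)\Bigr)y^\nu ,
\]
absolutely and uniformly on $U$. When all but finitely many variables are set to
zero this is an ordinary convergent power series. Differentiating it at the
origin gives $\tau_\nu(F)=\sum_i\tau_\nu(g_i)$, and the remaining assertions
follow.
\end{proof}

\subsection{Convergence Rates of Best $N$-term Truncations}

We abbreviate $\theta_\nu=\theta_\nu(\Theta)$ and $\tau_\nu=\tau_\nu(\Theta)$.
The following statement comprises Theorem 5.9 of \cite{SS} and the finiteness of
its right-hand sides (Propositions 5.6 and 5.8 there).

\begin{theorem}\label{t:main}
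Under Assumption \ref{ass}, for every $\delta\in\bbR^K$,
\begin{equation}\label{eq:sum}
\sum_{\nu\in\cF}|\theta_\nu|^\sigma\le C_\Theta<\infty,\qquad
\sum_{\nu\in\cF}|\tau_\nu|^\sigma\le C_\Theta<\infty .
\end{equation}
For $N\in\bbN$ let $\Lambda_N$ and $\Lambda_N'$ be sets of indices of $N$ largest
$|\theta_\nu|$ and $N$ largest $|\tau_\nu|$, respectively. Then
\begin{align}
\Bigl\|\Theta-\sum_{\nu\in\Lambda_N}\theta_\nu L_\nu\Bigr\|_{L^2(U,\mu_0)}
&\le N^{-(\frac1\sigma-\frac12)}\,\|(\theta_\nu)\|_{\ell^\sigma(\cF)},
\label{eq:leg}\\
\sup_{y\in U}\Bigl|\Theta(y)-\sum_{\nu\in\Lambda_N'}\tau_\nu y^\nu\Bigr|
&\le N^{-(\frac1\sigma-1)}\,\|(\tau_\nu)\|_{\ell^\sigma(\cF)} .
\label{eq:tay}
\end{align}
The bound \eqref{eq:tay} also holds for the error in $L^1(U,\mu_0)$.
\end{theorem}

\begin{proof}
Proposition \ref{p:Theta} and Lemma \ref{l:coef} give \eqref{eq:sum}. Let
$\gamma=(\gamma_n)_{n\ge1}$ be the decreasing rearrangement of $(|\theta_\nu|)$
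or of $(|\tau_\nu|)$. Since
$N\gamma_N^\sigma\le\|\gamma\|_{\ell^\sigma}^\sigma$, we have for $r\ge1$
Stechkin's estimate
\[
\sum_{n>N}\gamma_n^r\le\gamma_N^{r-\sigma}\|\gamma\|_{\ell^\sigma}^\sigma
\le N^{1-r/\sigma}\|\gamma\|_{\ell^\sigma}^r .
\]
The case $r=2$ and Parseval's identity give \eqref{eq:leg}. The case $r=1$, the
Taylor representation in Lemma \ref{l:coef} and $|y^\nu|\le1$ give
\eqref{eq:tay}. The $L^1$ bound follows because $\mu_0(U)=1$.
\end{proof}

If the expansion of $u$ is truncated, the same $J$ satisfies \eqref{eq:J} and
$C_\Theta$ does not increase. The bounds are thus independent of the number of
parameters retained. Two known refinements, which are not needed for
Theorem \ref{t:main}, come from the same argument.

\begin{remark}[Monotone index sets; compare \cite{SchS13,CCS}]
If $\nu\le\nu'$ componentwise, every box containing $\nu'$ contains $\nu$, so
$M_\nu\ge M_{\nu'}$. List the indices with $M_\nu>0$ by decreasing $M_\nu$,
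breaking ties by increasing total degree. The first $N$ of them (or all, if
there are fewer) form a monotone, that is, downward closed, set. Stechkin's
estimate for $(M_\nu)$ shows that this one set achieves both \eqref{eq:leg} and
\eqref{eq:tay}, with $C_\Theta^{1/\sigma}$ in place of the $\ell^\sigma$ norms.
\end{remark}

\begin{remark}[Uniform ellipticity; compare \cite{CDS2}]
Condition (i) can be weakened to $\sum_j|\psi_j|\le q\bar a$ almost everywhere,
for some $q<1$. Complexify $V$ and give it the norm
$(\int_D\bar a|\nabla v|^2)^{1/2}$. The Cauchy--Schwarz inequality yields
$\|B_j\|\le b_j$, and $\|\sum_jz_jB_j\|\le q$ whenever all $|z_j|\le1$. So
\eqref{eq:neumann} still holds. Now take $\sup_{|z_j|\le1}\|g(z)\|$ as the size
of $g$. This size is submultiplicative and is at most $q$ for $h_0$. It bounds
the values of $g$ on $U$, and it bounds the coefficients of $g$, which are
Fourier coefficients on a torus. These are the only properties of $|g|_1$ that
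were used.
\end{remark}

\section{Posterior Expectations}\label{sec:x}

The $m$-point correlation of the response under the posterior is $Z'/Z$, where
\[
Z'=\int_U\Psi\,d\mu_0,\qquad \Psi(y)=\Theta(y)\,p(y)^{\otimes m},
\]
and $\Psi$ takes values in the Hilbert tensor product $S=V^{\otimes m}$. Let
$Z_N$ and $Z_N'$ be the integrals of the Taylor sums of $\Theta$ and $\Psi$ over
their $N$ largest coefficients. They are explicit in these coefficients, since
$\int_Uy^\nu d\mu_0$ equals $\prod_j(1+\nu_j)^{-1}$ if all $\nu_j$ are even and
vanishes otherwise.

\begin{corollary}
For each $m\in\bbN$ the norms of the Legendre and Taylor coefficients of $\Psi$
belong to $\ell^\sigma(\cF)$, and
$\|Z'/Z-Z_N'/Z_N\|_S=O(N^{-(1/\sigma-1)})$ as $N\to\infty$.
\end{corollary}

\begin{proof}
By Lemma \ref{l:alg}, $\Psi$ has a decomposition of cost at most
$C_\Theta C_p^m$, so Lemma \ref{l:coef} applies. As in \eqref{eq:tay}, both
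$|Z-Z_N|$ and $\|Z'-Z_N'\|_S$ are $O(N^{-(1/\sigma-1)})$. Finally $Z>0$, because
$\Theta>0$.
\end{proof}

\section{Conclusions}\label{sec:c}

\subsection{Comparison with Earlier Proofs}

Written out in full, a proof of Theorem \ref{t:main} by holomorphy, whether that
of \cite{SS} or one based on \cite{CCS,CD,ABW}, contains the following steps:
\begin{enumerate}
\item a bounded holomorphic extension of $p$ and $\Theta$;
\item Cauchy estimates for the Taylor coefficients, and separate estimates on
Bernstein ellipses for the Legendre coefficients;
\item a choice of radii for each multiindex;
\item a reduction by Stirling's formula to sequences of the form
$(|\nu|!\,d^\nu/\nu!)_{\nu\in\cF}$;
\item the $\ell^\sigma$ summability theorem for such sequences
\cite[Theorem 7.2]{CDS1}.
\end{enumerate}
None of these steps occurs in our proof. They are replaced by the inequality
\eqref{eq:mult}, the count of words in Lemma \ref{l:fwd} and the exchange of sums
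in \eqref{eq:M}. The only quantity to be chosen is the integer $J$, and the
Legendre polynomials enter only as an orthonormal basis graded by degree.

The real-variable method of \cite{BCM} rests on a recursion for the Taylor
coefficients of $p$ which comes from the linear equation, and it does not treat
$\Theta$. Moreover, its criterion for $\ell^\sigma$ summability asks for weights
$\rho_j$ with $\sum_j\rho_j|\psi_j|<\bar a$ and
$(\rho_j^{-1})\in\ell^{2\sigma/(2-\sigma)}$. For spatially constant $\psi_j$,
H\"older's inequality then forces $(b_j)\in\ell^{2\sigma/(2+\sigma)}$, which is
stronger than (ii). That criterion therefore does not replace steps 3--5 under
Assumption \ref{ass}.

\subsection{Outlook}

The earlier methods keep their advantages in other settings. Holomorphy covers
many nonaffine and nonlinear forward problems, and the weighted estimates of
\cite{BCM} are sharper when the $\psi_j$ have localized supports. The present
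argument uses only the series \eqref{eq:neumann} and the bounds on the $B_j$. It
thus applies to any affine operator equation with these bounds, and to any
product prior on $U$ whose factors have infinite support, with the corresponding
orthonormal polynomials in place of the $L_k$. We have not addressed the work
needed to compute the retained coefficients. Since the decomposition is
explicit, it may be of use for that question too.

\end{document}
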